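# On the Integrability of a Shallow Water Wave Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the shallow water wave equation $u_{xxxt}+\alpha u_xu_{xt}+\beta u_tu_{xx}-u_{xt}-u_{xx}=0$. Clarkson and Mansfield found its point symmetries and, on the evidence of the Painlevé tests, expected it to be integrable only when $\alpha=\beta$ or $\alpha=2\beta$. We prove this in three standard senses of integrability, with no restriction on the order of the derivatives involved. For all other nonzero $\alpha$ and $\beta$, every generalised symmetry is a point symmetry, there are exactly three independent local conservation laws, and every matrix Lax pair is locally gauge equivalent to a triangular one. Each of these statements fails in the two special cases.

## 1. Introduction

The subject of this paper is the generalised shallow water wave (GSWW) equation
$$u_{xxxt}+\alpha u_xu_{xt}+\beta u_tu_{xx}-u_{xt}-u_{xx}=0,\tag{1.1}$$
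with $\alpha$ and $\beta$ real and nonzero. Two members of this family are well known: (i) $\alpha=\beta$, the SWWI equation of Hirota and Satsuma [1], and (ii) $\alpha=2\beta$, the SWWII equation of Ablowitz *et al* [2]. Both have Lax pairs. They are related to negative flows of the Sawada–Kotera and Korteweg–de Vries hierarchies respectively (cf. [3]).

Clarkson and Mansfield [4,5] computed the point symmetries of (1.1) and catalogued its reductions. They showed that it passes the Painlevé tests only in cases (i) and (ii), which are also the cases that Hietarinta [6] could put in bilinear form. They took this as strong evidence that no other case is integrable. Such tests do not, however, exclude a higher symmetry or a Lax pair. Later work on GSWW equations has produced further exact solutions and particular conservation laws (e.g. [7,8]), but we know of none that settles the question. We prove the following.

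**Theorem.** *Suppose that $(\alpha-\beta)(\alpha-2\beta)\ne0$. Then:*

*(a) every generalised symmetry of (1.1), of any order, is equivalent to a point symmetry;*

*(b) the local conservation laws of (1.1), modulo trivial ones, form a three-dimensional space;*

*(c) every zero-curvature representation of (1.1), of any matrix size and any order, is gauge equivalent to a triangular one near each point of a dense open set.*

*If $\alpha=\beta$ or $\alpha=2\beta$, then (a), (b) and (c) are all false.*

No polynomiality is assumed, and explicit dependence on $x$ and $t$ is allowed.

For evolution equations there are established ways of proving such results. Symmetries can be treated by the symbolic method [9], which Mikhailov and Novikov [10] extended to nonlocal equations. Lax pairs of arbitrary order can be treated by the gauge normal forms of Igonin and Manno [11], which generalise the prolongation method of Wahlquist and Estabrook [12]. The difficulty with (1.1) is that infinitely many derivatives remain independent in *both* the $x$ and the $t$ directions.

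We handle this with characteristic Lie algebras, introduced for hyperbolic equations by Leznov, Smirnov and Shabat [13]. The idea that integrability goes with slow growth of these algebras is also known (cf. [14]). Our main observation is that, outside cases (i) and (ii), the leading terms of one such algebra include all divergence-free polynomial vector fields on $\mathbb R^3$ that vanish at the origin.

This is established in §2. In §§3 and 4 we find the generalised symmetries and the conservation laws. In §5 we treat Lax pairs and the two special cases, and §6 contains a discussion. The Appendix gives a resonance calculation in the spirit of Zakharov and Schulman [15].

## 2. Characteristic Lie Algebras

### 2.1 Coordinates

Setting $u=U/\beta+x/\alpha+t/\beta$, $a=\alpha/\beta$ and $b=1-a$ transforms (1.1) into
$$\Delta\equiv U_{xxxt}+aU_xU_{xt}+U_tU_{xx}=0.\tag{2.1}$$
Write $U_k=\partial^kU/\partial x^k$, $v=U_1$, $w=U_t$, $p=w_x$, $r=w_{xx}+vw$ and $\mathbf w=(w,p,r)^T=(w^1,w^2,w^3)^T$. Then (2.1) is $Lw=0$, where $L=D_x^3+avD_x+v_x$. Equivalently,
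$$D_x\mathbf w=M\mathbf w,\qquad M=e+vf,\qquad e=E_{12}+E_{23},\qquad f=-E_{21}+bE_{32}.\tag{2.2}$$
Here $E_{ij}$ are the matrix units, and $\mathbf e_i$ will denote the standard basis vectors.

The variables $x$, $t$, $U_k$ and $\mathbf w_m=D_t^m\mathbf w$ ($k,m\ge0$) are coordinates on the infinite prolongation of (2.1). A *differential function* is a smooth complex-valued function of finitely many of them, defined on a box, that is, a product of open intervals. Its *$x$-order* and *$t$-order* are the largest $k$ and $m$ that occur. We write $\partial_k=\partial/\partial U_k$.

We give $x$, $t$ and $U_k$ the *weights* $-1$, $0$ and $k+1$, and we give $D_t^mw^i$ the weight $i$. Then $D_x$ raises weight by one and $D_t$ preserves it.

We have $D_tU_0=w$, $D_tU_1=p$ and $D_tU_2=r-U_1w$. By induction, $D_tU_{k+1}$ is linear in $\mathbf w$, with coefficients polynomial in $U_1,\dots,U_k$, and for $k\geq1$ it contains $U_k$ only in the term $-U_kw$. In the other direction,
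$$D_x\mathbf w_m=M\mathbf w_m+\sum_{i=1}^m\binom mi(D_t^{i-1}p)\,f\mathbf w_{m-i}.$$
Hence, for $m\ge1$, the derivative of $D_x\mathbf w_m$ with respect to $\mathbf w_{m-1}$ in the direction $\mathbf y$ is
$$m\,\Theta_0(\mathbf w)\mathbf y+\Theta_0(\mathbf y)\mathbf w,\qquad\text{where }\ \Theta_0(\mathbf y)=y_2f.\tag{2.3}$$

If $G$ has $x$-order $k\ge1$, then $D_xG$ involves $U_{k+1}$. If $G$ has $t$-order $m\ge0$, then $D_tG$ involves $\mathbf w_{m+1}$. We call the use of these facts *comparing highest derivatives*.

### 2.2 The $t$-direction

Let $\mathcal P$ be the ring of polynomials in the $U_k$ and $\mathbf w_m$ with coefficients smooth in $x$.

**Lemma 2.1.** *(i) If $D_tG=0$, then $G=G(x)$. (ii) If $G=G(x,U_0,\dots,U_n)$ and $D_tG\in\mathcal P$, then $G\in\mathcal P$.*

*Proof.* In (i), comparing highest derivatives shows that $G$ is free of all $\mathbf w_m$, and then $G_t=0$.

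On functions of $x$ and the $U_k$ we have $D_t=w\mathsf Y_0+p\mathsf Y_1+r\mathsf Y_*$, for certain polynomial vector fields $\mathsf Y_0,\mathsf Y_1,\mathsf Y_*$. Put $\mathsf Y_{k+1}=[\mathsf Y_0,\mathsf Y_k]$ for $k\ge1$. Then $\mathsf Y_kU_j$ is a polynomial in $U_1,U_2,\dots$ of weight $j-k$. So it vanishes for $j<k$ and for $j=k+1$, and is constant for $j=k$. Moreover
$$\mathsf Y_{k+1}U_{k+1}=-\mathsf Y_k\mathsf Y_0U_{k+1}=\mathsf Y_kU_k\qquad(k\ge1).$$
Thus $\mathsf Y_k=\partial_k+\sum_{j>k}(\text{polynomial})\,\partial_j$ for all $k\ge0$.

In case (i) all $\mathsf Y_kG$ vanish, and in case (ii) they lie in $\mathcal P$. Solving the triangular system for the $\partial_kG$ gives the result. ∎

### 2.3 The $x$-direction

**From here to the end of §5.1 we assume that $a\ne1,2$, that is, $b(b+1)\neq0$.** We work where $\mathbf w\ne0$; the conclusions of §§3 and 4 extend to $\mathbf w=0$ by continuity.

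Introduce the formal series
$$\mathbf w(s)=\sum_{m\ge0}\mathbf w_m\frac{s^m}{m!},\qquad \mathbf W(s)=\int_0^s\mathbf w(s)\,ds=(W_1,W_2,W_3)^T.$$
Then $D_x\mathbf w(s)=(\tilde e+vf)\mathbf w(s)$, where $\tilde e=e+W_2f$.

We also need a fundamental matrix of (2.2). The *extended space* is obtained by adjoining $\Psi(s)=\sum\Psi_ms^m/m!$, with determinant $1$ and first column $\mathbf w(s)$, subject to
$$D_t\Psi_m=\Psi_{m+1},\qquad D_x\Psi(s)=(\tilde e+vf)\Psi(s).$$

Let $\mathcal I$ be the smallest algebra of series that contains the constants and is closed under $G\mapsto\int_0^sG\,w^i(s)\,ds$. Let $\mathcal A$ be the space of traceless $3\times3$ matrices over $\mathcal I$. Each $A\in\mathcal A$ defines a vector field $\hat A$ by $\hat A\Psi(s)=A(s)\Psi(s)$. The commutator of two such fields corresponds to the bracket
$$\{A,B\}=\hat A(B)-\hat B(A)-[A,B].$$

The Lie algebra $\mathcal A$ is graded by *degree* in the $\mathbf w_m$. Terms of degree $k$ are $O(s^k)$, and we write $A=A_0+A_1(\mathbf W)+\cdots$, with $A_0$ constant and $A_1$ linear. It is also graded by weight, if $E_{ij}$ is given weight $j-i$. Thus $\tilde e$ and $f$ have weights $1$ and $-1$. In this notation
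$$D_x=\mathsf E+v\mathsf F+\sum_{k\ge1}U_{k+1}\partial_k,\qquad \mathsf E=\frac{\partial}{\partial x}+\hat{\tilde e},\qquad \mathsf F=\partial_0+\hat f.\tag{2.4}$$
Let $\mathfrak g\subset\mathcal A$ be generated by $\tilde e$ and $f$, and let $\mathfrak g'$ be its derived algebra. Iterated commutators of $\mathsf E$ and $\mathsf F$ span the fields $\hat A$ with $A\in\mathfrak g'$.

Let $\mathcal S_k$ be the space of divergence-free vector fields on $\mathbb R^3$ that are homogeneous polynomials of degree $k+1$. Then $\mathcal S_0\cong sl_3$, and each $\mathcal S_k$ is a nontrivial irreducible $sl_3$-module [16, Claim 13.4]. We identify $\phi\in\mathcal S_k$ with its Jacobian matrix $\phi'(\mathbf W)\in\mathcal A$, which has degree $k$. The associated field sends $\mathbf W$ to $\phi(\mathbf W)$, so this identification preserves brackets.

**Lemma 2.2.** *Every nonzero $\phi\in\mathcal S_k$ is the term of lowest degree of an element of $\mathfrak g'$. Consequently:*

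*(i) given a point, $k\ge0$ and $C\in sl_3$, some element of $\mathfrak g'$ has no terms of degree less than $k$ and equals $Cs^k+O(s^{k+1})$ at that point;*

*(ii) the dimension of the part of $\mathfrak g'$ of weight $d$ tends to infinity with $d$.*

*Proof.* Put $H=\{f,\tilde e\}=\operatorname{diag}(-1,1+b,-b)-W_1f$. Then
$$\{f,H\}=-(b+2)E_{21}-b(2b+1)E_{32}.$$
The determinant of the coefficients of $f$ and $\{f,H\}$ is $3b(b+1)\ne0$, so $E_{21}$ and $E_{32}$ lie in $\mathfrak g$. Since
$$\{E_{21},H\}=(b+2)E_{21}-bW_1E_{31},$$
so does $W_1E_{31}$, which corresponds to $\frac12W_1^2\mathbf e_3\in\mathcal S_1$.

The terms of lowest degree of elements of $\mathfrak g$ span a graded Lie algebra. It contains $e$, $E_{21}$ and $E_{32}$, which generate $\mathcal S_0$. By irreducibility it then contains $\mathcal S_1$. Since
$$[W_1^2\mathbf e_2,\;W_1^{k-1}W_2\mathbf e_3]=W_1^{k+1}\mathbf e_3,$$
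it contains every $\mathcal S_k$, by induction and irreducibility. As $[\mathcal S_0,\mathcal S_k]=\mathcal S_k$, we may replace $\mathfrak g$ by $\mathfrak g'$.

For (i), take $\phi=\lambda(\mathbf W)^{k+1}\mathbf c$, where $\lambda$ is a covector and $\lambda(\mathbf c)=0$. The coefficient of $s^k$ in $\phi'(\mathbf W)$ is $(k+1)\lambda(\mathbf w)^k\,\mathbf c\lambda$. These matrices span $sl_3$, because the rank one nilpotent matrices do and those with $\lambda(\mathbf w)\neq0$ are dense among them.

For (ii), note that the fields $W_1^iW_2^j\mathbf e_3$ with $i+2j=d+3$ have weight $d$ and distinct degrees. ∎

**Lemma 2.3.** *If $J$ is a function on the extended space and $D_xJ=0$, then locally $J=J(t)$.*

*Proof.* Comparing highest derivatives shows that $J$ is free of $U_k$ for $k\ge1$. Then (2.4) gives $\mathsf EJ=\mathsf FJ=0$, so $\hat AJ=0$ for all $A\in\mathfrak g'$. By Lemma 2.2(i) these fields span the tangent space to any finite truncation of $\Psi(s)$. Hence $J$ is free of $\Psi(s)$, and then $J_x=\partial_0J=0$. ∎

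Now let $\rho$ be a finite-dimensional representation of $SL_3$. Let $\sigma(\mathbf w,\Theta)$ be an equivariant polynomial map into the space of $\rho$, linear in $\Theta\in\operatorname{Hom}(\mathbb R^3,sl_3)$. Denote by $\Theta_1$ the Jacobian of $W_1W_2\mathbf e_3$, so that
$$\Theta_1(\mathbf y)\mathbf z=(y_1z_2+y_2z_1)\mathbf e_3,\qquad\Theta_1(\mathbf e_1)=E_{32}.$$

**Lemma 2.4.** *Suppose that a vector-valued differential function $S$ satisfies*
$$D_xS=\rho(M)S+g(t)\,\sigma(\mathbf w,\Theta_0).$$
*(i) If $g\equiv0$, then at each point $\rho(C)S=0$ for all $C\in sl_3$ with $C\mathbf w=0$.*

*(ii) If $\sigma(\mathbf e_1,\Theta_1)\ne0$, then $g\equiv0$.*

*Proof.* As before, $S$ is free of $U_k$ for $k\ge1$. Splitting in $v$, we see that both $\mathsf E$ and $\mathsf F$ satisfy
$$\mathsf AS=\rho(A_0)S+g\,\sigma(\mathbf w,A_1),\tag{2.5}$$
where $A$ is the series belonging to the field $\mathsf A$.

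Write $(C\cdot\Theta)(\mathbf y)=[C,\Theta(\mathbf y)]-\Theta(C\mathbf y)$. If $\mathsf A$ and $\mathsf B$ satisfy (2.5), then equivariance gives
$$\mathsf{AB}S=\rho(B_0)\rho(A_0)S+g\left[\rho(B_0)\sigma(\mathbf w,A_1)+\rho(A_0)\sigma(\mathbf w,B_1)-\sigma(\mathbf w,A_0\cdot B_1)\right].$$
Since $\{A,B\}_0=-[A_0,B_0]$ and $\{A,B\}_1=B_0\cdot A_1-A_0\cdot B_1$, their commutator also satisfies (2.5). So (2.5) holds for $\hat A$ whenever $A\in\mathfrak g'$.

Fix a point, and suppose that $A(s)\mathbf w(s)=O(s^k)$ there. By Lemma 2.2(i) we can alter $A$ within $\mathfrak g'$, in degrees $k$ and higher, so that $A(s)\mathbf w(s)$ vanishes there to any prescribed order. Then $\hat AS=0$ at the point.

For (i), apply this with $A_0=C$ and $k=1$. For (ii), choose $G\in SL_3$ with $G\mathbf e_1=\mathbf w$, and apply it with $A_0=0$, $A_1=G\cdot\Theta_1$ and $k=2$. This is possible because $\Theta_1(\mathbf e_1)\mathbf e_1=0$. It gives $g\,\rho(G)\sigma(\mathbf e_1,\Theta_1)=0$. ∎

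The stabiliser of $\mathbf e_1$ in $sl_3$ is spanned by $E_{12}$, $E_{13}$, $E_{23}$, $E_{32}$ and $E_{22}-E_{33}$. Its invariant tensors are easily listed. Lemmas 2.4(i) and 2.3 then give the following solutions of $D_xS=\rho(M)S$:
$$\text{covectors: }0;\qquad\text{matrices: }g(t)I;\qquad\text{bilinear forms: }g(t)\det(\mathbf w,\cdot,\cdot).\tag{2.6}$$

## 3. Generalised Symmetries

A generalised symmetry of (2.1) is given by its characteristic [17, Ch. 5], which is a differential function $Q$ satisfying
$$\ell(Q)\equiv LD_tQ+apD_xQ+wD_x^2Q=0.\tag{3.1}$$
The point symmetries found in [4] have characteristics
$$Q=g(t)w+\kappa_1(xv+U)+\kappa_2v+\kappa_3,\tag{3.2}$$
with $g$ an arbitrary function and $\kappa_i$ constants. We show that (3.1) has no other solutions.

### 3.1 Dependence on $t$-derivatives

Let $Q$ have $t$-order at most $n-1$, where $n\ge1$. Put $P=D_xQ$ and
$$\mathbf Q=(D_tQ,\ D_xD_tQ,\ D_x^2D_tQ+vD_tQ+wP)^T.$$
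Then (3.1) is equivalent to
$$D_x\mathbf Q=M\mathbf Q+Pf\mathbf w.\tag{3.3}$$
Let $R_j=\partial\mathbf Q/\partial\mathbf w_j$. The first two rows of $R_n$ are $\partial Q/\partial\mathbf w_{n-1}$ and $\partial P/\partial\mathbf w_{n-1}$. Differentiating (3.3) with respect to $\mathbf w_n$ gives $D_xR_n=[M,R_n]$, so $R_n=g(t)I$ by (2.6).

If $n\ge2$, we differentiate (3.3) with respect to $\mathbf w_{n-1}$ and use (2.3). The terms $g\,\Theta_0(\mathbf y)\mathbf w$ on the two sides cancel, leaving
$$D_xR_{n-1}=[M,R_{n-1}]-ng\,\Theta_0(\mathbf w).$$
Since $\Theta_1(\mathbf e_1)\neq0$, Lemma 2.4(ii) gives $g\equiv0$, and the $t$-order drops.

We thus reach $n=1$, where $\partial Q/\partial\mathbf w=(g(t),0,0)$. After subtracting $g(t)w$ we may suppose that $Q$ is free of all $\mathbf w_m$.

The part of (3.1) independent of $\mathbf w$ is now $LQ_t=0$. If $Q_t$ had $x$-order $k\geq0$, then $LQ_t$ would involve $U_{k+3}$. So $Q_t$ depends only on $x$ and $t$, and the coefficient of $v_x$ gives $Q_t=0$.

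### 3.2 Dependence on $x$-derivatives

Let $Q=Q(x,U_0,\dots,U_n)$. We have $\partial_jD_x=D_x\partial_j+\partial_{j-1}$ for $j\ge2$. Also, $[\partial_j,D_t]$ is a combination of the $\partial_i$, $i>j$, with coefficients in $\mathcal P$.

So for $k\ge1$, applying $\partial_{k+3}$ to (3.1) expresses $D_t\partial_kQ$ linearly in the $\partial_jQ$ with $j>k$ and their total derivatives, with coefficients in $\mathcal P$. By Lemma 2.1 and descending induction,
$$\partial_nQ=c(x)\quad(\text{if }n\geq1),\qquad\partial_kQ\in\mathcal P\quad(k\ge1).\tag{3.4}$$

**Case 3.1. $n\le1$.** Here $Q=c(x)v+\varphi(x,U)$. Expand (3.1) in $w$, $w_x$ and $w_{xx}$. The last two coefficients give
$$c''+D_x\varphi_U=0,\qquad c'''-ac'v+3D_x^2\varphi_U+aD_x\varphi=0.$$
As $a\ne0$, it follows that $\varphi_U=c'$, $c''=0$ and $\varphi_x=0$. This is (3.2) with $g=0$.

**Case 3.2. $n\ge2$.** Suppose that such a symmetry exists on some box, and take $n$ minimal.

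If $Q$ solves (3.1), so do $Q_x$ and $\partial_0Q$. By (3.4), a high enough derivative $\partial_0^jQ$ depends only on $x$ and $U$, so it is constant by Case 3.1. Hence $Q\in\mathcal P$.

Translate $x$ and scale $Q$ so that $c(0)=1$, and expand the coefficients of $Q$ in formal Taylor series in $x$. Since $\ell$ is homogeneous in weight, the component of weight $n+1$ is a polynomial solution of (3.1). We may therefore assume that $Q=U_n+\cdots$ is a polynomial of weight $n+1$.

Now $Q_x$ and $\partial_0Q$ have $x$-order less than $n$. By minimality they are combinations of $1$, $xv+U$ and $v$, whose weights are $0$, $1$ and $2$. Their own weights are $n+2$ and $n$. So both vanish, except possibly when $Q=U_2+\kappa U_0U_1$.

This exception does not occur. Indeed $\ell(U_2)=-2(aU_2w_{xx}+U_3p)$ is nonzero and free of $U_4$, whereas $\ell(U_0U_1)$ contains the term $wU_4$.

Thus $Q=U_n+\cdots$ is a polynomial in $U_1,\dots,U_n$ alone. In the Appendix we show that no such polynomial satisfies (3.1). This proves part (a) of the Theorem.

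## 4. Conservation Laws

After the change of variable $x\mapsto x+t$, equation (2.1) can be written in Kovalevskaya form. The standard theory [17, §§4.3, 5.3] therefore applies locally. Every conservation law is equivalent to one of the form $D_tT+D_xX=\Lambda\Delta$. It is trivial exactly when the multiplier $\Lambda$ vanishes on solutions, and $\Lambda$ satisfies the adjoint of (3.1), namely
$$KD_t\Lambda+wD_x^2\Lambda+2pD_x\Lambda=0,\qquad K=D_x^3+avD_x+(a-1)v_x.\tag{4.1}$$
We find all solutions of (4.1). Put $P=D_x\Lambda$ and $\Gamma=D_t\Lambda$, and form the row vector
$$\boldsymbol\Gamma=(D_x^2\Gamma-bv\Gamma+wP,\ -D_x\Gamma,\ \Gamma).$$
Then (4.1) says that, for every constant vector $\mathbf z$,
$$(D_x\boldsymbol\Gamma+\boldsymbol\Gamma M)\mathbf z=P\det(\mathbf w,\mathbf z,\mathbf e_3).\tag{4.2}$$

### 4.1 Dependence on $t$-derivatives

Let $\Lambda$ have $t$-order at most $n-1$, where $n\ge1$. Let $R_j(\mathbf y,\mathbf z)$ be the derivative of $\boldsymbol\Gamma\mathbf z$ with respect to $\mathbf w_j$ in the direction $\mathbf y$. The derivatives of $\Lambda$ and $P$ with respect to $\mathbf w_{n-1}$ are then $R_n(\mathbf y,\mathbf e_3)$ and $-R_n(\mathbf y,\mathbf e_2)$.

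Differentiating (4.2) with respect to $\mathbf w_n$ gives $D_xR_n=\rho(M)R_n$, where $\rho$ is the representation on bilinear forms. By (2.6), $R_n=g(t)\det(\mathbf w,\cdot,\cdot)$.

**Case 4.1. $n\ge2$.** Differentiate (4.2) with respect to $\mathbf w_{n-1}$. Using (2.3) and the identity
$$\det(\mathbf w,\mathbf z,\mathbf e_3)\,\mathbf e_2=\Theta_0(\mathbf w)\mathbf z-\Theta_0(\mathbf z)\mathbf w,$$
we obtain $D_xR_{n-1}=\rho(M)R_{n-1}+g\,\sigma(\mathbf w,\Theta_0)$, where
$$\sigma(\mathbf w,\Theta)(\mathbf y,\mathbf z)=-\det\big(\mathbf w,\ n\Theta(\mathbf w)\mathbf y+\Theta(\mathbf y)\mathbf w,\ \mathbf z\big)-\det\big(\mathbf w,\ \mathbf y,\ \Theta(\mathbf w)\mathbf z-\Theta(\mathbf z)\mathbf w\big).$$
Since $\sigma(\mathbf e_1,\Theta_1)(\mathbf e_2,\mathbf e_2)=n+1\ne0$, Lemma 2.4(ii) gives $g\equiv0$.

**Case 4.2. $n=1$.** Here $\Lambda_w=-gp$ and $\Lambda_p=gw$. Cross-differentiation gives $g\equiv0$.

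Hence $\Lambda$ is free of all $\mathbf w_m$.

### 4.2 Reduction to a symmetry

We now have $\boldsymbol\Gamma\mathbf z=\boldsymbol\Gamma^0\mathbf z+R(\mathbf w,\mathbf z)$, where the covector $\boldsymbol\Gamma^0$ and the bilinear form $R$ are independent of $\mathbf w$. Equation (4.2) splits into
$$D_x\boldsymbol\Gamma^0=-\boldsymbol\Gamma^0M,\qquad D_xR=\rho(M)R+P\det(\cdot,\cdot,\mathbf e_3).$$
By (2.6), $\boldsymbol\Gamma^0$ vanishes, so $\Lambda_t=0$. The symmetric part of $R$ satisfies the homogeneous equation, so it vanishes too. Hence $R=\det(\cdot,\cdot,\mathbf q)$ for a vector $\mathbf q$ with $D_x\mathbf q=M\mathbf q+P\mathbf e_3$.

Let $Q$ be the first component of $\mathbf q$. Then $\mathbf q=(Q,\,D_xQ,\,D_x^2Q+vQ)^T$, and
$$D_x\Lambda=LQ,\qquad D_t\Lambda=pQ-wD_xQ.\tag{4.3}$$
The compatibility condition of (4.3) is precisely $\ell(Q)=0$. So $Q$ is given by (3.2), with $g=0$.

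Modulo total $x$-derivatives, $L(xv+U)$ equals $\frac32(a-1)v^2$, which is not a total $x$-derivative. Thus $\kappa_1=0$, and (4.3) shows that $\Lambda$ is a constant linear combination of
$$\Lambda_1=1,\qquad\Lambda_2=v,\qquad\Lambda_3=v_{xx}+\tfrac12(a+1)v^2.$$

All three are multipliers. Indeed $\Lambda\Delta=-wK\Lambda+D_x(\cdots)$, and $K\Lambda_i=D_x(\delta T_i/\delta v)$, where
$$T_1=\tfrac12(a-1)v^2,\qquad T_2=-\tfrac12v_x^2+\tfrac16(2a-1)v^3,$$
$$T_3=\tfrac12v_{xx}^2-\tfrac12(2a+1)vv_x^2+\tfrac1{24}(a+1)(3a-1)v^4.$$
So $\Lambda_i\Delta=D_tT_i+D_xX_i$ for suitable $X_i$. This proves part (b).

## 5. Lax Pairs for the Shallow Water Wave Equation

A *zero-curvature representation* of size $N$ is a pair of $N\times N$ matrices $\mathcal U,\mathcal V$ of differential functions such that $\nabla_x=D_x-\mathcal U$ and $\nabla_t=D_t-\mathcal V$ commute:
$$D_t\mathcal U-D_x\mathcal V+[\mathcal U,\mathcal V]=0.\tag{5.1}$$
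A gauge transformation is an invertible matrix $G$ of differential functions, acting by
$$\mathcal U\mapsto G^{-1}(\mathcal UG-D_xG),\qquad \mathcal V\mapsto G^{-1}(\mathcal VG-D_tG).$$
On matrices we write $\nabla_xS=D_xS-[\mathcal U,S]$ and $\nabla_tS=D_tS-[\mathcal V,S]$. A spectral parameter, if present, is given a fixed value.

### 5.1 The case $a\neq1,2$

We show that if $N\ge2$, then every box contains a smaller box on which there is a proper nonzero subbundle invariant under $\nabla_x$ and $\nabla_t$. Part (c) then follows by induction on $N$.

Suppose, to the contrary, that there is no such subbundle on any smaller box. Subtracting the scalar parts, we may take $\mathcal U$ and $\mathcal V$ traceless. All gauge transformations below have determinant $1$.

**Step 1. Covariant constants.** *A traceless matrix $S$ vanishes if either (i) $\nabla_tS=0$, or (ii) $S$ is defined on the extended space and $\nabla_xS=0$.*

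Suppose that $S\not\equiv0$ in (i). On a smaller box, $S,\dots,\nabla_x^{k-1}S$ are independent and $\nabla_x^kS=\sum_{j<k}c_j\nabla_x^jS$, for some $k\geq1$. Applying $\nabla_t$ gives $D_tc_j=0$, so $c_j=c_j(x)$ by Lemma 2.1. Solving a linear system of ordinary differential equations, we find a nowhere zero combination $S_0=\sum_{j<k} d_j(x)\nabla_x^jS$ with $\nabla_xS_0=\nabla_tS_0=0$.

The traces of the powers of $S_0$ are constant, and so its eigenvalues are constant. As $S_0$ is not scalar, one of its eigenspaces gives a proper invariant subbundle on a smaller box. This is a contradiction.

In (ii) we exchange $x$ and $t$ and use Lemma 2.3. The resulting $S_0$ is free of the adjoined variables, as is seen by comparing their highest $t$-derivatives in $\nabla_tS_0=0$. The same contradiction follows.

For a multilinear form $S$ on $\mathbb R^3$ with traceless matrix values, put
$$(\mathcal DS)(\mathbf y,\mathbf z,\dots)=\nabla_xS(\mathbf y,\mathbf z,\dots)+S(M\mathbf y,\mathbf z,\dots)+S(\mathbf y,M\mathbf z,\dots)+\cdots.$$
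Inserting the columns of $\Psi_0$ and using (ii), we obtain
$$\mathcal DS=0\quad\Longrightarrow\quad S=0.\tag{5.2}$$

**Step 2. Removal of $x$-derivatives.** Let the $x$-orders of $\mathcal U$ and $\mathcal V$ be at most $n+1$ and $n$, with $n\ge1$. Applying $\partial_{n+1}$ to (5.1) once and twice gives
$$\nabla_t\partial_{n+1}\mathcal U=\partial_n\mathcal V,\qquad\nabla_t\partial_{n+1}^2\mathcal U=0.$$
By Step 1, $\partial_{n+1}\mathcal U$ is free of $U_{n+1}$. A gauge transformation with $\partial_nG=(\partial_{n+1}\mathcal U)G$ removes $U_{n+1}$ from $\mathcal U$. The first equation then shows that $U_n$ has disappeared from $\mathcal V$.

By repetition we reach $n=0$. There $D_x\mathcal V$ is affine in $v$, so $\nabla_t\partial_1^2\mathcal U=0$ and $\mathcal U$ is affine in $v$. The transformations of the next step preserve this form.

**Step 3. Removal of $t$-derivatives.** Let the $t$-orders of $\mathcal U$ and $\mathcal V$ be at most $m$ and $m+1$, with $m\ge0$. Write $\partial_{\mathbf y}$ for the derivative with respect to $\mathbf w_m$ in the direction $\mathbf y$. Let $\theta(\mathbf y)$ be the derivative of $\mathcal V$ with respect to $\mathbf w_{m+1}$ in that direction. Differentiating (5.1) with respect to $\mathbf w_{m+1}$ gives
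$$\partial_{\mathbf y}\,\mathcal U=(\mathcal D\theta)(\mathbf y).\tag{5.3}$$
Differentiating once more and using (5.2), we find that $\theta$ is free of $\mathbf w_{m+1}$.

Next apply $\partial_{\mathbf z}$ to (5.3) and antisymmetrise in $\mathbf y,\mathbf z$. The result is $\mathcal D\Omega=0$, where
$$\Omega(\mathbf y,\mathbf z)=\partial_{\mathbf z}\theta(\mathbf y)-\partial_{\mathbf y}\theta(\mathbf z)+[\theta(\mathbf y),\theta(\mathbf z)].$$
So $\Omega=0$, and the system $\partial_{\mathbf y}G=\theta(\mathbf y)G$ has a solution $G(x,t,U,\mathbf w_0,\dots,\mathbf w_m)$. This gauge transformation removes $\mathbf w_{m+1}$ from $\mathcal V$. By (5.3) it also removes $\mathbf w_m$ from $\mathcal U$.

In the end $\mathcal U$ is free of all $\mathbf w_m$ and $\mathcal V$ has $t$-order at most zero. Then $D_t\mathcal U$ is affine in $\mathbf w$. So $\mathcal D$ annihilates the Hessian of $\mathcal V$ in $\mathbf w$, and by (5.2) $\mathcal V$ is affine in $\mathbf w$.

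**Step 4. The prolongation relations.** On functions of $(x,t,U)$ we can now write
$$\nabla_x=X+vY,\qquad\nabla_t=T+Z(\mathbf w),\qquad Z(\mathbf y)=y_1Z_1+y_2Z_2+y_3Z_3.$$
Here $X-\partial/\partial x$, $T-\partial/\partial t$, $Y-\partial_0$, $Z_1-\partial_0$, $Z_2$ and $Z_3$ are traceless matrix functions of $(x,t,U)$. Equation (5.1) splits into
$$[X,T]=[Y,T]=0,\qquad[X,Z(\mathbf y)]=-Z(e\mathbf y)+y_2Y,\qquad[Y,Z(\mathbf y)]=-Z(f\mathbf y).\tag{5.4}$$
On functions of $x,t,U$ and the $\Psi_m$, the identity $[D_x,D_t]=0$ similarly splits into
$$[\mathsf E,D_t]=p\mathsf F,\qquad[\mathsf F,D_t]=0.\tag{5.5}$$

It suffices to prove that $Z_3\equiv0$. For then (5.4) gives in turn $Z_2=0$, $Y=Z_1$ and $[X,Y]=0$. The commuting operators $X,Y,T$ have a common nonzero null vector, and this spans an invariant line.

To compare (5.4) with (5.5), call a formal linear combination of iterated brackets of two letters $\xi,\eta$ a *word*. The letters have weights $1$ and $-1$. A word is *proper* if it has no term consisting of a single letter.

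For a word $\gamma$, let $X_\gamma$, $\mathsf V_\gamma$ and $A_\gamma$ be the results of substituting $(X,Y)$, $(\mathsf E,\mathsf F)$ and $(\tilde e,f)$ for $(\xi,\eta)$. Put $\gamma_0=(A_\gamma)_0$. Note that $X_\gamma$ is a matrix function exactly when $\gamma$ is proper, and it is then traceless.

Define linear operations $\delta_{\mathbf y}=\sum y_i\delta_i$ on words by $\delta_{\mathbf y}\xi=y_2\eta$, $\delta_{\mathbf y}\eta=0$ and
$$\delta_{\mathbf y}[\gamma,\zeta]=[\delta_{\mathbf y}\gamma,\zeta]+[\gamma,\delta_{\mathbf y}\zeta]+\delta_{\gamma_0\mathbf y}\zeta-\delta_{\zeta_0\mathbf y}\gamma.$$
Then $\delta_i$ lowers weight by $i$ and lowers the number of letters $\xi$. From (5.4), (5.5) and the Jacobi identity, induction gives
$$[X_\gamma,Z(\mathbf y)]=-Z(\gamma_0\mathbf y)+X_{\delta_{\mathbf y}\gamma},\qquad[\mathsf V_\gamma,D_t]=\sum_iw^i\,\mathsf V_{\delta_i\gamma}.\tag{5.6}$$
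In particular, if $\gamma$ is proper and $\gamma_0=0$, then each $\delta_i\gamma$ is proper.

The *depth* of a proper word $\gamma$ is the least $k\geq0$ such that $(\delta_{i_1}\cdots\delta_{i_k}\gamma)_0\ne0$ for some indices. If there is no such $k$, the depth is infinite and we call $\gamma$ *null*. We need three facts.

1. Words of weight at most $-3$ are null, since $sl_3$ has no such weights.

2. The depth of $[\gamma,\eta]$ is at least that of $\gamma$. This follows by induction from $[\gamma,\eta]_0=-[\gamma_0,f]$ and $\delta_{\mathbf y}[\gamma,\eta]=[\delta_{\mathbf y}\gamma,\eta]-\delta_{f\mathbf y}\gamma$.

3. If $\gamma$ is null, then $X_\gamma=0$ and $A_\gamma=0$. By induction on the number of letters $\xi$, we may assume this for the $\delta_i\gamma$. By (5.4) and (5.6), $X_\gamma$ then commutes with $T$ and the $Z_i$. So $\nabla_tX_\gamma=0$, and $X_\gamma=0$ by Step 1. Also $\mathsf V_\gamma$ commutes with $D_t$ and annihilates $\Psi_0$, so $A_\gamma=0$.

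**Step 5. Growth.** Fix a point $o$ of $(x,t,U)$-space. The matrices $X_\gamma(o)$ lie in a finite-dimensional space. By Lemma 2.2(ii), there is therefore a proper word $\gamma$, homogeneous in weight, with $X_\gamma(o)=0$ and $A_\gamma\ne0$. By fact 3 it is not null.

Among all proper homogeneous words that are not null and satisfy $X_\gamma(o)=0$, choose $\gamma$ of least weight. This is possible by fact 1.

Suppose that $\gamma_0=0$, and let $k\ge1$ be the depth of $\gamma$. By (5.6), the proper words
$$\delta_1\gamma-[\gamma,\eta],\qquad\delta_2\gamma,\qquad\delta_3\gamma$$
correspond to the commutators of $X_\gamma$ with the *matrices* $Z_1-Y$, $Z_2$ and $Z_3$. These commutators vanish at $o$, and the words have lower weight, so they are null. By fact 2, every $\delta_i\gamma$ then has depth at least $k$. This contradicts the definition of $k$. Hence $\gamma_0\ne0$.

By Lemma 2.2 there are proper words $\zeta$ of weight $-1$ with $\zeta_0=E_{21}$ and with $\zeta_0=E_{32}$. For these, $[\zeta,\gamma]$ is null by minimality. So $\gamma_0$ commutes with $E_{21}$ and $E_{32}$. It follows that $\gamma_0=cE_{31}$ with $c\ne0$, and that $\gamma$ has weight $-2$.

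The word $\delta_1\gamma-[\gamma,\eta]$ now has weight $-3$ and is null. Equation (5.6) therefore gives
$$[X_\gamma,Z_1-Y]=-cZ_3.$$
The left side vanishes at $o$. As $o$ was arbitrary, $Z_3\equiv0$. This proves part (c).

### 5.2 The cases $a=1$ and $a=2$

Put $J=r$ if $a=1$, and $J=wr-\frac12p^2$ if $a=2$. Off solutions, $D_xJ$ equals $\Delta$ and $w\Delta$ respectively. Hence $Jw$ satisfies (3.1), and it is not a point symmetry. Also the equations $D_x(J^k)=0$, $k\geq1$, are conservation laws with independent multipliers. So (a) and (b) fail.

For $\lambda\ne0$, the known Lax pairs (cf. [2,4]) take the forms
$$\psi_{xxx}+v\psi_x=\lambda\psi,\qquad3\lambda\psi_t=-w\psi_{xx}+p\psi_x\qquad(a=1),$$
$$\psi_{xx}+\tfrac12v\psi=\lambda\psi,\qquad4\lambda\psi_t=-w\psi_x+\tfrac12p\psi\qquad(a=2).$$
(The factor $\frac12$ in the third order problem printed in the preprint of [4] should be omitted.)

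If either pair could be made triangular on some box, it would have an invariant line. The ratio $\vartheta=\psi_x/\psi$ along this line would be a differential function on a smaller box. Comparing highest derivatives in the $t$-equations shows that $\vartheta$ is free of all $\mathbf w_m$.

If $a=1$, then $D_x^2\vartheta+3\vartheta D_x\vartheta+\vartheta^3+v\vartheta=\lambda$. This forces $\vartheta=\vartheta(x,t)$, and then $\vartheta=0$ and $\lambda=0$, a contradiction.

If $a=2$, then $D_x\vartheta+\vartheta^2+\frac12v=\lambda$. This forces $\vartheta=\vartheta(x,t,U)$ with $\vartheta_U=-\frac12$ and $\vartheta_x+\vartheta^2=\lambda$. Differentiating the last equation in $U$ gives $\vartheta=0$, again a contradiction.

So (c) fails too, and the Theorem is proved.

## 6. Discussion

We have shown that the point symmetries found in [4] exhaust the local symmetries of the GSWW equation, except in the SWWI and SWWII cases. The same two cases are singled out by conservation laws and by Lax pairs. The proof includes $\alpha=-\beta$, where the usual Painlevé expansion has no leading pole.

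The factor $(\alpha-\beta)(\alpha-2\beta)$, which appears in [4] in a Painlevé compatibility condition, has a simple algebraic meaning. The matrices $e$ and $f$ in (2.2) generate $sl_3$ unless they preserve a linear form, which happens when $\alpha=\beta$, or a nondegenerate quadratic form, which happens when $\alpha=2\beta$. These forms are the functions $J$ of §5.2.

The densities $T_1$, $T_2$ and $T_3$ are conserved for every $\alpha/\beta$. A search for conserved densities of low order could therefore wrongly suggest that the whole family is integrable.

Our results concern local objects, which depend on finitely many derivatives. They do not address nonlocal symmetries or nonlinear pseudopotentials, and we have not determined the full symmetry algebras in the two special cases.

## Appendix. The resonance conditions

Let $a\neq0,1,2$, and suppose that a polynomial $Q=U_n+\cdots$ in $U_1,\dots,U_n$ satisfies (3.1), with $n\ge2$. Put $Q'=\sum(\partial_jQ)D_x^j$, so that $D_tQ=Q'w$. Since $w$, $w_x$ and $w_{xx}$ are independent, division on the right by $L$ shows that
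$$L\circ Q'+a(D_xQ)D_x+D_x^2Q=\mathcal R\circ L\tag{A.1}$$
for some differential operator $\mathcal R$ with polynomial coefficients. We may substitute any function of $x$ for $U$ in this identity. Take
$$U=-x/a+\varepsilon_1e^{kx}+\varepsilon_2e^{lx},\qquad\varepsilon_1^2=\varepsilon_2^2=0.$$
Then
$$Q=\text{const}+\varepsilon_1\omega(k)e^{kx}+\varepsilon_2\omega(l)e^{lx}+\varepsilon_1\varepsilon_2\Pi(k,l)e^{(k+l)x},$$
where $\omega$ is a monic polynomial of degree $n$ with $\omega(0)=0$. At $\varepsilon_1=\varepsilon_2=0$ we have $\mathcal R=Q'=\omega(D_x)$. Also
$$Le^{zx}=\left[\chi(z)+\varepsilon_1\mu(k,z)e^{kx}+\varepsilon_2\mu(l,z)e^{lx}\right]e^{zx},\qquad\chi(z)=z^3-z,\quad\mu(k,z)=k(az+k).$$

Let $j=k+l$, and suppose that $\chi(z)=\chi(z+j)=0$, with $k$ otherwise generic. Put
$$\psi=\left[1+\varepsilon_1\psi_ke^{kx}+\varepsilon_2\psi_le^{lx}\right]e^{zx},\qquad\psi_k=-\frac{\mu(k,z)}{\chi(z+k)}.$$
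Then $L\psi=\varepsilon_1\varepsilon_2c_ze^{(z+j)x}$, where
$$c_z=\mu(l,z+k)\psi_k+\mu(k,z+l)\psi_l.$$

Apply (A.1) to $\psi$. The terms in $\varepsilon_1$ show that the coefficient of $\varepsilon_1e^{(z+k)x}$ in $Q'\psi$ is $[\omega(z)+\omega(k)]\psi_k$, and similarly for $\varepsilon_2$. In the terms in $\varepsilon_1\varepsilon_2$, the second order part of $Q'\psi$ drops out because $\chi(z+j)=0$. What remains is
$$c_z\left[\omega(k)+\omega(l)+\omega(z)-\omega(z+j)\right]+\mu(j,z)\,\Pi(k,l)=0.\tag{A.2}$$

Take $j=1$ and write $\nu=kl=k(1-k)$, so that $(k+1)(l+1)=2+\nu$. Both $z=0$ and $z=-1$ are admissible, with $\mu(1,0)=1$ and $\mu(1,-1)=1-a$. We find
$$c_0=\frac{k(ak+l)}{k+1}+\frac{l(al+k)}{l+1}=\frac{a+(3-a)\nu}{2+\nu},$$
$$c_{-1}=(1-a)\left[\frac{l(a-k)}{l+1}+\frac{k(a-l)}{k+1}\right]=(1-a)\,\frac{a+(2a-3)\nu}{2+\nu}.$$
Eliminating $\Pi$ between the two equations (A.2) and dividing by $1-a$ gives
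$$3(2-a)\,\nu\left[\omega(k)+\omega(1-k)\right]=[a+(3-a)\nu]\,\omega(1)+[a+(2a-3)\nu]\,\omega(-1).$$
The right side has degree at most two in $k$, and $a\ne2$. Hence $\omega(k)+\omega(1-k)$ is constant.

Reversing the signs of $k$, $l$ and $z$ leaves $\mu$ unchanged and reverses the signs of $\chi$ and $c_z$. The same elimination with $j=-1$ therefore shows that $\omega(k)+\omega(-1-k)$ is constant.

Subtracting, we find that $\omega(1-k)-\omega(-1-k)$ is constant. But this polynomial has degree $n-1\ge1$, which is the required contradiction.
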